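\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dext}{D_{\rm ext}}
\newcommand{\Dexp}{D_{\rm exp}}

\begin{document}
\title{Extreme and exposed points of Paley--Wiener spaces with a short spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S=[-\sigma,-\rho]\cup[\rho,\sigma]$. The extreme and exposed points of the unit ball of $PW^1_S$ are known when $\sigma<2\rho$. We treat an arbitrary gap. With each real function $f$ we associate two densities of Beurling--Malliavin type, built from the zeros of $f$ and of its Hilbert transform. Subject to the known necessary conditions, $f$ is extreme (exposed) if the first (second) density is greater than $|S|$, and is not if it is less than $|S|$. The same method extends Logan's theorem on zero crossings from one octave to every bandwidth. For complex functions we obtain the corresponding description when $\sigma\le3\rho$, and show that it breaks down when $\sigma>3\rho$.
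\end{abstract}

\section{Introduction}

A point of the closed unit ball of a Banach space is \emph{extreme} when it is not the midpoint of two other points of the ball. It is \emph{exposed} when it is the only point of the ball at which some functional of norm one equals $1$. De Leeuw and Rudin \cite{dLR} identified the extreme points for the Hardy space $H^1$ as the normalized outer functions. Results for other spaces of analytic functions can be found in \cite{D1,D2,HUZZ} and in the survey \cite{D3}.

Let $\Sp(f)$ be the support of the Fourier transform $\hat f(t)=\int e^{-2\pi itx}f(x)\,dx$. For a compact set $S\subset\R$ put
$$PW^1_S=\{f\in L^1(\R):\Sp(f)\subset S\}.$$

\begin{problem}[Dyakonov \cite{D2,D3}]
Which functions are extreme points, and which are exposed points, of the unit ball of $PW^1_S$?
\end{problem}

For one interval the answer was found in \cite{D1}. Throughout this paper
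$$S=[-\sigma,-\rho]\cup[\rho,\sigma],\qquad 0<\rho<\sigma,\qquad |S|=2(\sigma-\rho).$$
A bounded function with spectrum in $S$ is entire and splits as $f=f_++f_-$, where $f_\pm$ are bounded and $\Sp(f_\pm)\subset\pm[\rho,\sigma]$. Its Hilbert transform is $\tilde f=-i(f_+-f_-)$. Consider the conditions
\begin{gather}
\Sp(f)\text{ contains one of the points }\pm\rho,\ \pm\sigma;\label{c1}\\
f_+\text{ and }f_-\text{ have no common pair of zeros }\la,\bar\la\notin\R;\label{c2}\\
f_+\text{ and }f_-\text{ have no common multiple zero on }\R;\label{c3}\\
fw\notin L^1(\R)\text{ if }w\ne\text{const is of zero exponential type and }w|_\R\ge0.\label{c4}
\end{gather}

\begin{theorem}[Ulanovskii and Zlotnikov \cite{UZ}]\label{tUZ}
Let $f\in PW^1_S$, $\|f\|_1=1$. Conditions \eqref{c1}, \eqref{c2} are necessary for $f$ to be extreme, and \eqref{c1}--\eqref{c4} are necessary for $f$ to be exposed. In both cases they are sufficient if $\sigma<2\rho$ (long gap), and are not sufficient if $\sigma>2\rho$ (short gap).
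\end{theorem}

Let $\Lambda(f)$ be the set of non-real $\la$ with $f(\la)=f(\bar\la)=0$. For a short gap, \cite{UZ} gives a sufficient condition in terms of the density of $\Lambda(f)$. It also shows that an extreme and a non-extreme function can have the same set $\Lambda(f)$. This leaves open what does decide the question. We answer this in terms of two densities.

A sequence of disjoint intervals $I_n$ is \emph{long} if $\sum|I_n|^2/(1+\operatorname{dist}^2(0,I_n))=\infty$. The (exterior) Beurling--Malliavin density of a locally finite measure $\mu\geq0$ on $\R$ is
$$D(\mu)=\sup\{d:\ \mu(I_n)\ge d|I_n|\text{ for all $n$, for some long sequence }\{I_n\}\}.$$
For a measure in $\Cc$, we drop its part on the imaginary axis and take the density of its image under $T\la=|\la|^2/\re\la$. Multisets are identified with their counting measures.

A \emph{weight} is a Lipschitz function $\om:\R\to[1,\infty)$ with $\int\om(x)(1+x^2)^{-1}dx<\infty$. We write $\om(z)=\om(\re z)$. A function is called \emph{real} if it is real on $\R$. For an entire function $F$, let $Z(F)$ be the smallest multiset that is symmetric about $\R$ and contains the zeros of $F$ with their multiplicities. For real $F$ this is just the multiset of zeros. Let $\Sign(F)$ be the set of real zeros of odd order.

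\begin{definition}\label{def}
A family $\DD$ of disjoint closed discs, possibly empty, is \emph{admissible} for $f$ if it is symmetric about $\R$, each disc contains a point of $Z(f)$, and for some weight $\om$
\begin{equation}\label{adm}
|\im z|\le\om(z),\qquad |f(z)|\ge e^{-\om(z)},\qquad|\tilde f(z)|\ge e^{-\om(z)}
\end{equation}
on the boundaries of the discs. The multiset $Z(f,\DD)$ is the sum of
\begin{itemize}
\item[(a)] the part of $Z(f)$ outside the discs;
\item[(b)] the parts of $Z(\tilde f)$ and of $\Sign(f)$ inside the discs;
\item[(c)] one point from each bounded component of $\R\setminus\bigcup\DD$ on which $\tilde f$ has an odd number of zeros, counting multiplicities.
\end{itemize}
Let $\Dexp(f)$ be the infimum of $D(Z(f,\DD))$ over all admissible families and all choices in (c). Let $\Dext(f)$ be the same infimum over the families that do not meet $\R$.
\end{definition}

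Thus, to compute $\Dext(f)$ one may exchange non-real clusters of zeros of $f$ for the zeros of $\tilde f$ in the same clusters. For $\Dexp(f)$ one may do this on the real line too, provided one keeps the sign changes of $f$ and counts the alternations of $\tilde f$. Neither density depends on $S$.

\begin{theorem}[Real functions, any gap]\label{main}
Let $0<\rho<\sigma$, and let $f\in PW^1_S$ be real, $\|f\|_1=1$.

{\rm(A)} Suppose that \eqref{c1} and \eqref{c2} hold. Then $f$ is extreme if $\Dext(f)>|S|$, and is not extreme if $\Dext(f)<|S|$.

{\rm(B)} Suppose that \eqref{c1}--\eqref{c4} hold. Then $f$ is exposed if $\Dexp(f)>|S|$, and is not exposed if $\Dexp(f)<|S|$.
\end{theorem}

As in the Beurling--Malliavin theorem, the case of equality is not decided. For a given real $f$, Theorems \ref{tUZ} and \ref{main} settle each of the two questions for all pairs $(\rho,\sigma)$ with at most two exceptions. The sign changes of $f$ have density at least $2\rho$ \cite{EN}, so for a long gap both densities exceed $|S|$. This is why they do not appear in Theorem \ref{tUZ}.

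For example, the function $z^{-2}\sin^2(\pi\rho z)\cos(4\pi\rho z)$ was shown in \cite[Sec.~5]{UZ} to be non-extreme for $\sigma>7\rho$. It has $\Dext=6\rho$. After normalization it is therefore extreme for $3\rho\le\sigma<4\rho$ and non-extreme for $\sigma>4\rho$.

When the zeros do not cluster, the discs can be eliminated. Write $\log^-t=\max(0,-\log t)$.

\begin{theorem}[Simple zeros]\label{simple}
Let $f\not\equiv0$ be real and bounded, $\Sp(f)\subset S$, and $\sum_{\la\in Z(f)}\log^-|f'(\la)|/(1+|\la|^2)<\infty$. Then
$$\Dext(f)=\Dexp(f)=\inf\Big\{D(Z(f)\setminus\Gamma):\ \Gamma\subset Z(f)\setminus\R,\ \sum_{\la\in\Gamma}\frac{\log^-|\tilde f(\la)|}{1+|\la|^2}<\infty\Big\}.$$
\end{theorem}

So one counts the real zeros together with those non-real zeros at which $\tilde f$ almost vanishes. A logarithmic sum plays a similar role in Poltoratski's formula for the type of a discrete measure on the line \cite{P}.

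A real function is exposed exactly when its sign determines it, which connects the problem with signal theory. Let $\mathcal L_S$ be the class of real bounded functions with spectrum in $S$ that satisfy \eqref{c2} and \eqref{c3}. Logan \cite{L} proved that if the band is narrower than an octave, $\sigma<2\rho$, then functions of $\mathcal L_S$ with the same sign are proportional. The next theorem covers every bandwidth.

\begin{theorem}[Zero crossings]\label{logan}
Let $0<\rho<\sigma$, and let $f\in\mathcal L_S$ satisfy \eqref{c1}. If $\Dexp(f)>|S|$, then every $g\in\mathcal L_S$ with $fg\ge0$ on $\R$ is a multiple of $f$. If $\Dexp(f)<|S|$, then some such $g$ is not a multiple of $f$.
\end{theorem}

For complex functions there is a second critical ratio, $\sigma=3\rho$.

\begin{theorem}[Complex functions]\label{complex}
Let $\sigma\le3\rho$ and $f\in PW^1_S$, $\|f\|_1=1$.

{\rm(i)} If $|f_+|\not\equiv|f_-|$ on $\R$, then $f$ is extreme if and only if \eqref{c1}, \eqref{c2} hold, and is exposed if and only if \eqref{c1}--\eqref{c4} hold.

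{\rm(ii)} If $|f_+|\equiv|f_-|$ on $\R$, then {\rm(A)} and {\rm(B)} of Theorem \ref{main} hold for $f$ with $|S|-4|c|$ in place of $|S|$, where $c$ is the midpoint of the convex hull of $\Sp(f)$.
\end{theorem}

\begin{theorem}[Very short gap]\label{wild}
Let $\sigma>3\rho$.

{\rm(i)} There is $f\in PW^1_S$, satisfying \eqref{c1}, \eqref{c2} and $|f_+|\not\equiv|f_-|$, such that $f/\|f\|_1$ is not extreme and the following holds. For any numbers $\delta_\la>0$ there is $F\in PW^1_S$ such that $F/\|F\|_1$ is extreme, $\Lambda(F)=\Lambda(f)$, and
$$|F_\pm(\la)/f_\pm(\la)-1|<\delta_\la,\qquad\la\in\Lambda(f).$$

{\rm(ii)} There is a real extreme point whose real zeros have density less than $|S|$.
\end{theorem}

We do not describe the complex extreme points for $\sigma>3\rho$. Part (i) shows that they cannot be recognized from $\Lambda(f)$ and the orders of magnitude of $f_\pm$ on this set. Part (ii) shows that the non-real zeros cannot be omitted from $\Dext$.

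The proofs use the function $\tilde fg-f\tilde g$. This function, and the observation that it vanishes identically when $f$ and $g$ share too many zeros, go back to Logan \cite{L}; see also \cite{MPU}. Our main task is to find how few zeros it can have. Summing principal parts over clusters, as in Sec.~\ref{sP2}, is a standard device of interpolation theory, cf.\ \cite{BT}. The examples in Theorem \ref{wild} adapt those of \cite[Secs.~3.1, 4.1]{UZ}.

\section{Real functions: Proof of Theorem \ref{main}}

\subsection{Auxiliary results}

Put $F^*(z)=\overline{F(\bar z)}$. Let $\B$ be the class of entire functions of exponential type that are bounded on $\R$, and let $\B_S=\{F\in\B:\Sp(F)\subset S\}$. Every $F\in\B$ satisfies $|F(z)|\le Ce^{C|\im z|}$. If $F\not\equiv0$, then $\int\log^-|F|\,(1+x^2)^{-1}dx<\infty$, and $\Gamma=Z(F)$ satisfies
\begin{equation}\label{bl}
\sum_{\la\in\Gamma}\frac{|\im\la|}{1+|\la|^2}<\infty.
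\end{equation}
If $F$ is a quotient of two functions from $\B$, the limits
$$\tau_\pm(F)=\lim\frac{\log|F(\pm iy)|}{2\pi y}$$
exist as $y\to+\infty$ outside a set of zero density. We set $\tau_\pm(0)=-\infty$. The numbers $\tau_\pm$ add under multiplication, and $\tau_\pm(F+G)\le\max(\tau_\pm(F),\tau_\pm(G))$. We also use two classical facts, see \cite[Lec.~16]{Lev}.
\begin{itemize}
\item[(T1)] If such a quotient is entire, it belongs to the Cartwright class, its exponential type is $2\pi\max\tau_\pm(F)$, and $\log|F(\pm iy)|\le2\pi\tau_\pm(F)y+o(y)$.
\item[(T2)] If $F\in\B$, the convex hull of $\Sp(F)$ is $[-\tau_+(F),\tau_-(F)]$.
\end{itemize}

\begin{lemma}[{\cite{D1}, \cite[Lemma 3]{UZ}}]\label{crit}
A function $f\in PW^1_S$ of norm one is extreme if and only if every real bounded $h$ with $fh\in PW^1_S$ is constant. It is exposed if and only if every measurable $h\ge0$ with $fh\in PW^1_S$ is constant.
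\end{lemma}

\begin{lemma}\label{deg}
Let $f,g\in PW^1_S$, and let $g_\pm=hf_\pm$ with $h$ real. Suppose that either $h$ is bounded on $\R$ and $f$ satisfies \eqref{c1}, \eqref{c2}, or $h\ge0$ on $\R$ and $f$ satisfies \eqref{c1}--\eqref{c4}. Then $h$ is constant.
\end{lemma}

\begin{proof}
A pole of $h$ is a zero of at least the same order of both $f_+$ and $f_-$. Non-real poles come in conjugate pairs, so \eqref{c2} excludes them. Real poles do not occur if $h$ is bounded. If $h\ge0$, they have even order and \eqref{c3} excludes them. So $h$ is entire, and $d=\tau_+(h)=\tau_-(h)\geq0$ unless $h\equiv0$. By (T2), multiplication by $h$ adds $[-d,d]$ to the convex hulls of $\Sp(f_\pm)$. Hence $d=0$ by \eqref{c1}. Boundedness or \eqref{c4} now makes $h$ constant.
\end{proof}

We call a nonzero $f\in\B_S$ \emph{balanced} if $|f_+|=|f_-|$ on $\R$. This is equivalent to each of the identities
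\begin{equation}\label{bal}
f^*\tilde f=f\tilde f^*,\qquad f^*f_-=ff_+^*,
\end{equation}
where $\tilde f^*=(\tilde f)^*$ and $f_\pm^*=(f_\pm)^*$. By (T2), the convex hulls of $\Sp(f_+)$ and $\Sp(f_-)$ then have equal length. We call $f$ \emph{centered} if $\tau_+(f)=\tau_-(f)$. Real functions are balanced and centered. For $f,g\in\B_S$ put
$$W(f,g)=\tilde f^*g-f^*\tilde g=2i(f_+^*g_+-f_-^*g_-).$$
The second expression shows that
\begin{equation}\label{spW}
\Sp(W(f,g))\subset[-|S|/2,|S|/2].
\end{equation}
If $f$ is balanced and $g=fh$, then $W(f,g)=f^*(h\tilde f-\tilde g)$. So in this case $W(f,g)\equiv0$ if and only if $g_\pm=hf_\pm$.

\begin{proposition}\label{P1}
Let $f,g\in\B_S$, where $f$ is balanced and $h=g/f\ge0$ on $\R$. Suppose that $W(f,g)$ is real and not identically zero. Then $\Dexp(f)\le|S|$. If $h$ is bounded on $\R$, then $\Dext(f)\le|S|$.
\end{proposition}

\begin{proposition}\label{P2}
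Let $f\in\B_S$ be balanced and centered, and satisfy \eqref{c1}. If $\Dexp(f)<|S|$, there is $g\in\B_S$, integrable if $f$ is, such that $g/f\ge0$ on $\R$ and $W(f,g)\not\equiv0$. If $\Dext(f)<|S|$, one can also make $g/f$ bounded on $\R$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ is not extreme (not exposed). Lemma \ref{crit} gives a nonconstant $h\ge0$, bounded in the first case, with $g=fh\in PW^1_S$. The function $W(f,g)$ is real, and it is not identically zero by Lemma \ref{deg}. Proposition \ref{P1} shows that the corresponding density is at most $|S|$. Conversely, if this density is less than $|S|$, the ratio $g/f$ from Proposition \ref{P2} is nonconstant, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Weights and the Beurling--Malliavin theorems}

Write $I(x,r)=[x-r,x+r]$ and $\Delta(c,t)=\{z:|z-c|<t\}$. Sums of weights are weights, and every weight is $o(|x|)$ at infinity.

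\begin{lemma}\label{wt}
Let $0<\eta\le1$.

{\rm(i)} Let $\mathcal I$ be a family of intervals $I(x,r)$, $1\le r\le|x|/2$, that contains no long sequence. Some $\eta$-Lipschitz weight satisfies $\om(x)>r$ for all $I(x,r)\in\mathcal I$.

{\rm(ii)} Let $m\geq0$ be a measure with $\int(1+x^2)^{-1}dm<\infty$. For some $\eta$-Lipschitz weight, $m(I(x,r))\le r^2$ whenever $r\ge\om(x)$.

{\rm(iii)} Every weight is majorized by an $\eta$-Lipschitz weight.
\end{lemma}

\begin{proof}
(i) For each $k$ apply Vitali's covering lemma to the intervals with $2^k\le|x|<2^{k+1}$. We get intervals $I(x_j,r_j)\in\mathcal I$ such that every $I(x,r)\in\mathcal I$ meets one of them with $r_j\ge r/2$. Sorted by $k$ modulo $3$, they form three sequences of disjoint intervals. Hence $\sum r_j^2/x_j^2<\infty$. Put
$$\om(t)=1+\sup_j\max(0,\,5r_j-\eta|t-x_j|).$$
Then $\om(x)>r$ for $I(x,r)\in\mathcal I$. The $j$th function under the supremum has integral $25r_j^2/\eta$, and for all but finitely many $j$ it is supported in $I(x_j,|x_j|/2)$. So $\om$ is a weight.

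(ii) Apply (i) to the intervals with $1\le r\le|x|/2$ and $m(I(x,r))>r^2$. For $r>|x|/2$ we have $m(I(x,r))\le m([-3r,3r])=o(r^2)$, so it remains to add a constant to $\om$.

(iii) Let $\om_0$ be $A$-Lipschitz, $A\ge1$, and apply (ii) to $dm=2A\om_0\,dx$. For $r=\om_0(x)$ we have $m(I(x,r))\ge2r^2$, whence $r<\om(x)$.
\end{proof}

\begin{lemma}\label{dens}
{\rm(i)} For a measure $\mu$ on $\R$, $D(\mu)$ is the infimum of the numbers $d$ such that, for some weight,
\begin{equation}\label{dd}
\mu(I(x,r))\le2dr\quad\text{whenever }r\ge\om(x).
\end{equation}
In particular, $D$ is subadditive.

{\rm(ii)} Let $\mu=\sum\mu_j$ and $\nu\ge\sum\nu_j$ be locally finite positive measures in $\Cc$, and let $\om$ be a weight. Suppose that $\mu_j(\Cc)\le\nu_j(\Cc)$ and that both $\mu_j$ and $\nu_j$ are carried by $\Delta(x_j,\om(x_j))$, $x_j\in\R$. Then $D(\mu)\le D(\nu)$.

{\rm(iii)} Let $\Gamma$ satisfy \eqref{bl}, and let $a_\la\ge0$, $\sum_{\la\in\Gamma}a_\la/(1+|\la|^2)<\infty$. For every $\ep>0$ there is a weight such that
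$$D(\{\la\in\Gamma:a_\la+|\im\la|>\om(\la)\})<\ep.$$
\end{lemma}

\begin{proof}
(i) Let \eqref{dd} hold; we may take $\om$ to be $\frac12$-Lipschitz. An interval $I=I(x,r)$ with $\mu(I)>d|I|$ has $r<\om(x)=o(|x|)$, and so $r^2\le\int_I\om$. Such intervals contain no long sequence. Hence $D(\mu)\le d$.

Conversely, let $d>D(\mu)$. Lemma \ref{wt}(i) gives \eqref{dd} for $\om(x)\le r\le|x|/2$. For some $R$, this covers all intervals $\pm[a,b]$ with $a\ge R$ and $\sqrt3\le b/a\le3$. An interval with $r>|x|/2$ can be cut into such intervals and a part lying in $[-3R,3R]$, so its measure is at most $2dr+C$. Adding a constant to $\om$, we get \eqref{dd} with any larger $d$.

(ii) We may discard the terms with $x_j$ in a bounded set. Then $T$ maps the $j$th disc into $I(x_j,2\om(x_j))$. Let $\om_1\ge2\om$ be an $\eta$-Lipschitz weight, $\eta\le1/2$. If $I(x_j,\om_1(x_j))$ meets $I(x,r)$ and $r\ge\om_1(x)/\eta$, then $\om_1(x_j)\le4\eta r$. For such $r$ we get $T\mu(I(x,r))\le T\nu(I(x,(1+8\eta)r))$. Use (i) and let $\eta\to0$.

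(iii) Ignore the imaginary axis and put $b_\la=a_\la+|\la-T\la|$. We have $|T\la|\ge|\la|$ and $|\la-T\la|=|\im\la|\,|T\la|/|\la|$. So Lemma \ref{wt}(ii) applies to $m=\sum b_\la\delta_{T\la}$ and gives a $\frac14$-Lipschitz weight $\om_0$. Let $E=\{\la:b_\la>K\om_0(T\la)\}$. An interval $I=I(x',\om_0(x'))$ contains at most $|I|/K$ points of $TE$. If $r\ge\om_0(x)$, then $I(x,r)$ can be covered by such intervals with centers in $I(x,r)$ and overlap at most two. Their total length is at most $9r$. Hence $D(E)\le5/K<\ep$ for large $K$.

Let $\om_1\ge K\om_0$ be a $\frac12$-Lipschitz weight. For $\la\notin E$ we have $b_\la\le\om_1(T\la)\le\om_1(\la)+b_\la/2$. So $\om=2\om_1$ is as required.
\end{proof}

\begin{theorem}[Beurling and Malliavin \cite{BM1,BM2}; see also \cite{K}]\label{BM}\ 

{\rm(i)} For every weight $\om$ and $\delta>0$ there is $M\in\B$, $M\not\equiv0$, with $\Sp(M)\subset[-\delta,\delta]$ and $|M|\le e^{-\om}$ on $\R$.

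{\rm(ii)} Let a locally finite multiset $\Gamma$ satisfy \eqref{bl}. Then $D(\Gamma)/2$ is the infimum of the numbers $a$ such that some nonzero function from $\B$ with spectrum in $[-a,a]$ vanishes on $\Gamma$.
\end{theorem}

The Poisson integral of a weight $\om$ is at least a constant multiple of $\om(z)$ for $|\im z|\le4\om(z)$. Apply (i) to a large multiple of $\om$ and pass to $MM^*$. For any $K$ and $\delta$ this gives a nonzero $M\in\B$ with spectrum in $[-\delta,\delta]$ and
\begin{equation}\label{mult}
M\ge0\text{ on }\R,\qquad|M(z)|\le e^{-K\om(z)}\text{ for }|\im z|\le4\om(z).
\end{equation}

On scales larger than a suitable weight, a function from $\B$ behaves like a polynomial.

\begin{lemma}\label{loc}
For every nonzero $F\in\B$ there are a weight $\om_F$ and a constant $C$ with the following property. Let $x\in\R$ and $L\ge\om_F(x)$. Then $F$ has at most $CL$ zeros $\la_j$ in $\Delta(x,8L)$. Moreover, for $|c-x|\le2L$ and $0<t\le L$, the number
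$$u_F(c,t)=\sum_j\log\frac{\max(|c-\la_j|,t)}{L}$$
satisfies $u_F(c,t)\le CL$, and

{\rm(i)} $\log|F(z)|\le u_F(c,t)+CL$ for $|z-c|\le2t$;

{\rm(ii)} $\log|F(z)|\ge u_F(c,t)-CL$ for $|z-c|=t'$, for all $t'\in[t,2t]$ outside a set of length $t/4$.
\end{lemma}

\begin{proof}
Take $\om_F$ from Lemma \ref{wt}(ii) with $dm=\log^-|F|\,dx$. Then $\log|F(x')|\ge-L$ at some $x'\in I(x,L)$. Since $\log|F|\le CL$ in $\Delta(x,30L)$, Jensen's formula bounds the number of zeros. The function $G=F/\prod_j((z-\la_j)/L)$ has no zeros in $\Delta(x,8L)$, and $\log|G(x')|\ge-CL$. Also $\log|G|\le CL$ in $\Delta(x,9L)$, by the maximum principle. Harnack's inequality gives $|\log|G(z)||\le CL$ for $|z-x|\le4L$.

Put $s_j=|c-\la_j|$. Now (i) follows from $|z-\la_j|\le3\max(s_j,t)$. For (ii), note that $|z-\la_j|\ge|t'-s_j|$. The mean of $\log^+(\max(s_j,t)/|t'-s_j|)$ over $t'\in[t,2t]$ is bounded by an absolute constant. Sum over $j$ and apply Chebyshev's inequality.
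\end{proof}

\subsection{Proof of Proposition \ref{P1}}

If $h$ is bounded, we may assume that $h\le1$. Put $W=W(f,g)$, $Z=Z(f)$, and
$$\Phi_1=\tilde f^*g,\qquad\Phi_2=f^*\tilde g,\qquad\Phi_3=f^*\tilde f,\qquad\Psi=W\Phi_2\Phi_3.$$
Then $W=\Phi_1-\Phi_2$ and $\Phi_1=h\Phi_3$, and all these functions are real and nonzero. Therefore $\Phi_2$ and $\Phi_3$ vanish on $Z$. Since $h\ge0$, the function $g$ vanishes on $\Sign(f)$. So $\Phi_1$ vanishes on the multiset $Z(\tilde f)+\Sign(f)$. Let $n_F(U)$ be the number of zeros of $F$ in a set $U$, let $n_Z(U)$ be the number of points of $Z$ in $U$, and put $n=n_\Psi$.

Fix $0<\ep<1$. Choose a $\frac18$-Lipschitz weight $\om$ that majorizes $\om_W,\om_{\Phi_2},\om_{\Phi_3}$ and is such that $Z'=\{\la\in Z:|\im\la|>\om(\la)\}$ has density less than $\ep$. Given a constant $K$, call an open disc $\Delta$ \emph{good} if
\begin{equation}\label{ann}
n(3\Delta\setminus\Delta)\le\ep n(\Delta),
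\end{equation}
where $3\Delta$ is the concentric disc of triple radius, and one of the following holds:
\begin{itemize}
\item[(I)] $|W|>|\Phi_2|+|\Phi_3|$ and $|\Phi_3|\ge e^{-K\om}$ on $\partial\Delta$;
\item[(II)] $n_Z(\Delta)\le n_W(\Delta)+\ep n(\Delta)$.
\end{itemize}

1. We first produce good discs. Let $x\in\R$, $L=\om(x)$, and use the notation of Lemma \ref{loc}.

\begin{claim}\label{cl}
For every $A\ge0$ there are $N>0$ and $K$, independent of $x$, with the following property. If $|c-x|\le L$, $0<t_1<t_0\le L$, and
$$u_\Psi(c,t_0)\ge-AL,\qquad u_\Psi(c,t_0)-u_\Psi(c,t_1)=NL,$$
then $\Delta(c,t')$ is good for some $t'\in(t_1,2t_0]$.
\end{claim}

\begin{proof}
Abbreviate $u_F(t)=u_F(c,t)$ and $n_F(t)=n_F(\Delta(c,t))$, so that $du_F=n_F(t)\,dt/t$. The measure $d\kappa=n(t)\,dt/t$ on $(t_1,t_0)$ has mass $NL$. Call $t$ \emph{stable} if $n(6t)\le(1+\ep)n(t)$. Since
$$\int_0^{t_0}(n(6t)-n(t))\,\frac{dt}t\le n(6t_0)\log6\le CL,$$
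the unstable radii have $\kappa$-measure at most $CL/\ep$. If $t$ is stable, \eqref{ann} holds for every disc $\Delta(c,t')$ with $t\le t'\le2t$.

If (II) holds for some stable radius in $(t_1,t_0)$, we are done. Otherwise, let $\Phi$ be $\Phi_2$ or $\Phi_3$. On $(t_1,t_0)$ the difference $n_\Phi(s)-n_W(s)$ is at least $\ep n(s)$ for stable $s$, and at least $-n(s)$ for all $s$. If $N>2C/\ep$, there is a stable $t\in(t_1,t_0)$ with $\kappa((t,t_0))\ge NL/2$. Since $u_\Psi=u_W+u_{\Phi_2}+u_{\Phi_3}$ and each term is at most $CL$, we get
\begin{align*}
u_W(t)-u_\Phi(t)&=u_W(t_0)-u_\Phi(t_0)+\int_t^{t_0}(n_\Phi(s)-n_W(s))\,\frac{ds}s\\
&\ge(\ep N/2-2C/\ep-A-C)L,
\end{align*}
and also $u_{\Phi_3}(t)\ge-(A+N+C)L$. Choose $t'\in[t,2t]$ for which Lemma \ref{loc}(ii) holds for both $W$ and $\Phi_3$. On the circle $|z-c|=t'$ we have $\om\ge L/2$. Taking first $N$ and then $K$ large, we obtain (I) from Lemma \ref{loc}.
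\end{proof}

2. We show that, for some fixed $K$, every $\la=x+iy\in Z$ with $0\le y\le L=\om(x)$ lies in a good disc that either has center $x$ and radius at most $2L$, or has center $\la$ and radius at most $y/2$.

Let $N_0$ correspond to $A=0$ in Claim \ref{cl}, and note that $u_\Psi(x,L)\ge0$. Suppose first that $u_\Psi(x,L)-u_\Psi(x,y)\ge N_0L$. This is always so for $y=0$, when $u_\Psi(x,y)=-\infty$. Then apply the claim with $c=x$, $t_0=L$ and a suitable $t_1\ge y$.

Otherwise $y>0$ and $u_\Psi(x,y)\ge-N_0L$. For every $\zeta$ we have
$$\max(|x-\zeta|,y)\le5\max(|\la-\zeta|,y/4),$$
so $u_\Psi(\la,y/4)\ge-(N_0+C)L$. Since $u_\Psi(\la,t)\to-\infty$ as $t\to0$, the claim applies with $c=\la$, $t_0=y/4$ and $A=N_0+C$.

3. Take one such disc for each $\la$. This family is locally finite, because $\om(x)=o(|x|)$. From a finite subfamily one can select, in order of decreasing radius, discs with disjoint closures so that the closure of every disc meets that of a selected disc of no smaller radius. By local finiteness, a diagonal argument gives such a selection for the whole family. Add the mirror images of the selected discs. We obtain a symmetric family $\mathcal G$ of good discs with disjoint closures such that the discs $3\Delta$, $\Delta\in\mathcal G$, cover $Z\setminus Z'$.

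Let $\DD$ consist of the closures of those $\Delta\in\mathcal G$ that satisfy (I). On their boundaries $|\im z|\le4\om(z)$. Thus both factors of $\Phi_3$ are at most $e^{C\om}$ there, and hence at least $e^{-(K+C)\om}$. By symmetry the same bound holds for $f$, so $\DD$ is admissible. If $h\le1$, then $|W|\le|\Phi_2|+|\Phi_3|$ on $\R$, and so $\DD$ does not meet $\R$.

4. We now distribute the points of $Z(f,\DD)$ among the discs of $\mathcal G$.

If $\Delta$ satisfies (I), then $n_{\Phi_1}(\Delta)=n_W(\Delta)$ by Rouch\'e's theorem. So $\Delta$ contains at most $n_W(\Delta)$ points of kind (b) in Definition \ref{def}. Any other $\Delta\in\mathcal G$ contains at most $n_W(\Delta)+\ep n(\Delta)$ points of kind (a). Assign each point of $Z\setminus Z'$ lying outside $\bigcup\mathcal G$ to a disc $\Delta$ whose triple contains it. By \eqref{ann}, $\Delta$ receives at most $\ep n(\Delta)$ such points.

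It remains to choose the points of kind (c). Let $J$ be a bounded component of $\R\setminus\bigcup\DD$ with $n_{\tilde f}(J)$ odd. At its endpoints $\Phi_1/W>0$ by (I), and $\Phi_1/\Phi_3=h\ge0$. Hence $W/\Phi_3>0$ at both endpoints, and so $n_W(J)-n_Z(J)$ is odd. Since non-real zeros come in conjugate pairs, one of three cases occurs.
\begin{itemize}
\item $J\setminus\bigcup\mathcal G$ contains a zero of $W$. We choose this zero.
\item $J\setminus\bigcup\mathcal G$ contains a point of $Z$. We choose this point, and assign it to the same disc as before.
\item Some $\Delta\in\mathcal G$ meeting $J$ has $n_W(\Delta)-n_Z(\Delta)$ odd. We choose its center. Since $n_Z(\Delta)\ne n_W(\Delta)$, (II) gives $n_Z(\Delta)+1\le n_W(\Delta)+2\ep n(\Delta)$.
\end{itemize}

Thus, apart from points of $Z'$ and from real zeros of $W$ outside $\bigcup\mathcal G$, the multiset $Z(f,\DD)$ is divided into groups indexed by $\Delta\in\mathcal G$. The group of $\Delta$ lies in $3\Delta$ and has at most $n_W(\Delta)+4\ep n(\Delta)$ points. By Lemma \ref{dens},
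$$D(Z(f,\DD))\le D(Z(W))+4\ep D(Z(\Psi))+\ep.$$
Theorem \ref{BM}(ii) and \eqref{spW} give $D(Z(W))\le|S|$ and $D(Z(\Psi))<\infty$. Letting $\ep\to0$ completes the proof.\qed

\subsection{Proof of Proposition \ref{P2}}\label{sP2}

The convex hulls of $\Sp(f_\pm)$ have the form $\pm[\rho_0,\sigma_0]$. By \eqref{c1}, $\sigma_0=\sigma$ or $\rho_0=\rho$. Fix an admissible family with $D(Z(f,\DD))<|S|$, disjoint from $\R$ if $\Dext(f)<|S|$. We first construct $W$, and then solve the equation $W(f,g)=W$.

1. Put $F=f^*f_+$. Choose a $\frac18$-Lipschitz weight $\om$ that satisfies \eqref{adm} and majorizes $\om_F$ and $\log(e+|x|)$. By Lemma \ref{dens} we may also assume that the symmetric multiset
$$\Gamma=Z(f,\DD)+\{\la\in Z(F):|\im\la|>\om(\la)\}$$
has density less than $|S|$. Theorem \ref{BM}(ii) gives a nonzero $W_0\in\B$ that vanishes on $\Gamma$ and has spectrum in $[-a,a]$, where $a<\sigma-\rho$. Passing to $W_0+W_0^*$ or $i(W_0-W_0^*)$, we make it real.

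Let $O$ be the set of real points at which the order of $W_0$ exceeds the multiplicity in $\Gamma$ by an odd number. Let $E$ be the union of every second component of $\R\setminus O$, and put
$$H(z)=\exp\int_E\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt,\qquad\im z>0.$$
This function extends to a real meromorphic function with a simple zero or pole at each point of $O$, and with no other zeros or poles. Since $\im H\ge0$ in the upper half-plane, $H$ is of bounded type there, and $|H(z)|\le C(1+|z|^2)$ for $|\im z|\ge1$. The entire function $W_0H$ is therefore of exponential type, by Krein's theorem \cite[Lec.~16]{Lev}. The Phragm\'en--Lindel\"of principle in the strip $|\im z|\le1$ gives $|W_0H|\le C(1+|z|^2)e^{2\pi a|\im z|}$ everywhere.

Put $W=\pm W_0HM$ with $M$ as in \eqref{mult}. This is a real nonzero function from $\B$ that vanishes on $\Gamma$. For a constant $K$ as large as we wish, it satisfies
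\begin{equation}\label{W}
\tau_\pm(W)\le\sigma-\rho,\qquad|W(z)|\le e^{-K\om(z)}\text{ for }|\im z|\le4\om(z).
\end{equation}
Consider the real meromorphic function $k=W/(f^*\tilde f)$. At each real point, the order of $W$ has the same parity as the multiplicity in $Z(f,\DD)$. So, by (b), $k$ has even order at every real point of the discs. By (a) and (c), the sum of its orders over each bounded component of $\R\setminus\bigcup\DD$ is even. We can therefore choose the sign of $W$ so that
\begin{equation}\label{pos}
k\ge0\quad\text{on }\R\cap\textstyle\bigcup\DD.
\end{equation}

2. Let $\Delta\in\DD$ have center $c$ and radius $t$. Then $|\im c|+t\le\om(c)$, and $\frac78\om(c)\le\om\le\frac98\om(c)$ on $\Delta$. On $\partial\Delta$ we have $|f^*\tilde f|\ge e^{-2\om}$ and $|f|+|(f^*\tilde f)'|\le e^{C\om}$. By \eqref{W} and Cauchy's estimate, $|W|$ and $|W'|$ are at most $e^{-K\om/2}$ there. So for large $K$,
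$$|k|+t|k'|+|fk|\le\delta_\Delta:=e^{-3\om(c)}\quad\text{on }\partial\Delta.$$
We have $(1+t)\delta_\Delta\le(e+|\re c|)^{-2}$. Since every disc contains a point of $Z(f)$ and $\sum_{\la\in Z(f)}(1+|\la|)^{-2}<\infty$, the numbers $(1+t)\delta_\Delta$ have a finite sum.

Let $p_\Delta$ be the sum of the principal parts of $k$ at its poles in $\Delta$. The moduli of the Fourier coefficients of $k$ on $\partial\Delta$ sum to at most $3\delta_\Delta$. The terms of negative index give $p_\Delta$, and the others give $k-p_\Delta$. Hence $|p_\Delta|\le3\delta_\Delta$ outside $\Delta$, and $|k-p_\Delta|\le3\delta_\Delta$ in $\Delta$. It follows that
$$h_0=\sum_{\Delta\in\DD}p_\Delta$$
is a real meromorphic function, $h_0$ is bounded outside $\bigcup\DD$, and $h_0-k$ is bounded on $\bigcup\DD$. By \eqref{pos}, $h_0$ is bounded below on $\R$. It is bounded on $\R$ if $\DD$ does not meet $\R$.

By \eqref{bal} and (b), the function $fk=W/\tilde f^*$ is analytic in each $\Delta$, so $|fk|\le\delta_\Delta$ there. Thus $fh_0$ is entire and
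$$|fh_0|\le C|f|+\sum_{\Delta\in\DD}\delta_\Delta\mathbf 1_\Delta.$$
Consequently $fh_0\in\B$, and $fh_0$ is integrable if $f$ is. Only finitely many discs meet the imaginary axis, so $\tau_\pm(h_0)\le0$.

3. Let $h=h_0+r+r^*$, where $r\in\B$ is to be chosen, and put
$$g=fh,\qquad q=\tilde f(h-k)=\tilde fh-\frac W{f^*},\qquad G_\pm=\frac{g\pm iq}2=f_\pm h\mp\frac{iW}{2f^*}.$$
The first expression for $q$ is analytic on the discs. The second is analytic off them, by (a). So $G_\pm$ are entire. We shall arrange that
\begin{equation}\label{types}
\tau_\pm(g)\le\sigma,\qquad\tau_+(G_+)\le-\rho,\qquad\tau_-(G_-)\le-\rho.
\end{equation}

If $\sigma_0=\sigma$, take $r=0$. Then $\tau_\pm(W/f^*)\le-\rho$ by \eqref{W}, and \eqref{types} follows.

Now let $\rho_0=\rho$. By the choice of $\Gamma$, the function $k_1=iW/(2F)$ is analytic for $\im z>\om(z)$. Let $\gamma$ be the curve $\im z=2\om(z)$, oriented from left to right. For $c=x+2iL\in\gamma$, where $L=\om(x)$, we have $u_F(c,L/4)\ge-CL$. By Lemma \ref{loc}(ii), $|F|\ge e^{-CL}$ on some circle about $c$ with radius in $[L/4,L/2]$. For large $K$, \eqref{W} and the maximum principle give $|k_1|\le(e+|x|)^{-2}$ in $\Delta(c,L/4)$. Therefore the integral
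$$J(z)=\frac1{2\pi i}\int_\gamma\frac{k_1(\zeta)}{z-\zeta}\,d\zeta$$
is bounded off $\gamma$: when $z$ is close to $\gamma$, push the contour away from $z$ within the $\frac14$-neighborhood of $\gamma$.

Put $r=J$ below $\gamma$ and $r=J+k_1$ above $\gamma$. By the jump formula $r$ is entire. It is bounded in the closed lower half-plane, and $|Fr|\le C|F|+|W|$. So $r\in\B$ by (T1). Also
$$\tau_+(r)\le\max(0,\tau_+(k_1))\le(\sigma-\rho)-\sigma_0+\rho_0=\sigma-\sigma_0,$$
which gives $\tau_\pm(g)\le\sigma$. By \eqref{bal},
$$G_+=f_+(h-k_1),\qquad G_-=f_-(h-k_1)^*.$$
Since $(h-k_1)(iy)$ is bounded as $y\to+\infty$, the other two inequalities in \eqref{types} follow.

4. Finally, we identify the spectrum of $g$. Let $\varphi(z)=\sin(2\pi\delta z)/(2\pi\delta z)$, $0<\delta<\rho$. Write $g\varphi=a_++a_-$, where $a_\pm\in L^2(\R)$ have spectra in $\pm[0,\sigma+\delta]$. By \eqref{types} and (T1), the entire function
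$$G_+\varphi-a_+=a_--G_-\varphi$$
tends to zero along both imaginary half-axes. By (T1) again it has zero exponential type, so it vanishes identically. Now (T2) gives $\Sp(a_\pm)\subset\pm[\rho-\delta,\sigma+\delta]$. Letting $\delta\to0$, we get $g\in\B_S$.

It follows that $a_\pm=g_\pm\varphi$. Hence $g_\pm=G_\pm$, $\tilde g=q$, and $W(f,g)=f^*(h\tilde f-q)=W\not\equiv0$. Adding a large multiple of $f$ to $g$ makes $g/f$ nonnegative and does not change $W(f,g)$.\qed

\section{Simple zeros: Proof of Theorem \ref{simple}}

The hypothesis implies that all zeros of $f$ are simple. Denote the infimum in the theorem by $d$, and fix $\ep>0$. Since $\Dexp\le\Dext$, it suffices to prove two inequalities.

1. $\Dext(f)\le d$. Let $\Gamma$ be one of the sets in the infimum. We may assume that it is symmetric. By Lemma \ref{dens}(iii) there are a weight $\om$ and a symmetric set $\Gamma'\subset\Gamma$ such that $D(\Gamma\setminus\Gamma')<\ep$ and
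$$|\im\la|\le\om(\la),\qquad|f'(\la)|\ge e^{-\om(\la)},\qquad|\tilde f(\la)|\ge e^{-\om(\la)},\qquad\la\in\Gamma'.$$
In $\Delta(\la,1)$ we have $|f''|+|\tilde f'|\le e^{C\om(\la)}$. Put $t_\la=e^{-K\om(\la)}$ with $K$ large. Then for $|z-\la|\le2t_\la$,
$$|f(z)|\ge\tfrac12e^{-\om(\la)}|z-\la|,\qquad|\tilde f(z)|\ge\tfrac12e^{-\om(\la)}.$$
So the closed discs $|z-\la|\le t_\la$, $\la\in\Gamma'$, are disjoint, and by symmetry they miss $\R$. They form an admissible family with $Z(f,\DD)=Z(f)\setminus\Gamma'$. Hence $\Dext(f)\le D(Z(f)\setminus\Gamma)+\ep$.

2. $d\le\Dexp(f)$. Let $\DD$ be admissible. Choose a $\frac18$-Lipschitz weight $\om\ge\om_f$ that satisfies \eqref{adm} and is such that the set $E$ of zeros with $\log^-|f'(\la)|+|\im\la|>\om(\la)$ has density less than $\ep$. Let $\Gamma$ consist of the non-real zeros $\la\notin E$ with $|\tilde f(\la)|\ge e^{-K\om(\la)}$. By Lemma \ref{loc}, a point $x$ lies in at most $C\om(x)$ of the intervals $I(\re\la,\om(\la))$, $\la\in\Gamma$. Thus
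$$\sum_{\la\in\Gamma}\frac{\om(\la)}{1+|\la|^2}\le C\int\frac{\om(x)}{1+x^2}\,dx<\infty,$$
and $\Gamma$ is allowed in the infimum.

Let $\Delta\in\DD$ have center $c$, and let $\la_1,\dots,\la_m$ be the non-real zeros of $f$ in $\Delta\setminus(\Gamma\cup E)$. The function
$$\tilde f(z)-\sum_{j=1}^m\frac{\tilde f(\la_j)}{f'(\la_j)}\,\frac{f(z)}{z-\la_j}$$
vanishes at all $\la_j$. We have $m\le C\om(c)$, and $|f(z)/(z-\la_j)|\le\max_\Delta|f'|\le e^{C\om(c)}$ in $\Delta$. So for large $K$, independent of $\Delta$, the sum is smaller in modulus than $\tilde f$ on $\partial\Delta$. By Rouch\'e's theorem, $\tilde f$ has at least $m$ zeros in $\Delta$. All real zeros of $f$ belong to $\Sign(f)$. Hence $Z(f)\setminus(\Gamma\cup E)$ has no more points in $\Delta$ than $Z(f,\DD)$ has. Lemma \ref{dens} gives $d\le D(Z(f,\DD))+\ep$.\qed

\section{Zero crossings: Proof of Theorem \ref{logan}}

Let $\Dexp(f)>|S|$, $g\in\mathcal L_S$ and $h=g/f\ge0$. By Proposition \ref{P1}, $W(f,g)\equiv0$, that is, $g_\pm=hf_\pm$. Conditions \eqref{c2} and \eqref{c3} for $f$ show that $h$ has no poles. The same conditions for $g$ show that it has no zeros. A real function of the Cartwright class without zeros is constant.

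Let $\Dexp(f)<|S|$, and take $g$ from Proposition \ref{P2}. A common zero of $(g+sf)_+$ and $(g+sf)_-$, $s>0$, is a zero of $W(f,g+sf)=W(f,g)$. So it belongs to a countable set independent of $s$. At each point of this set, $g+sf$ violates \eqref{c2} or \eqref{c3} for at most one $s$, since otherwise $f$ would violate it too. Hence $g+sf\in\mathcal L_S$ for some $s>0$. This function has the sign of $f$ and is not a multiple of $f$.\qed

\section{Complex functions: Proof of Theorem \ref{complex}}

Let $g=fh\in PW^1_S$ with $h$ real, and put $e=g_+-hf_+=hf_--g_-$. The function $gf^*-g^*f$ is identically zero. It is the sum of $g_+f_-^*-g_-^*f_+$, whose spectrum lies in $[2\rho,2\sigma]$, and of integrable terms with spectra in $(-\infty,\sigma-\rho]$. Since $\sigma-\rho\le2\rho$ and the Fourier transforms are continuous, $g_+f_-^*=g_-^*f_+$. On $\R$ this reads
\begin{equation}\label{ee}
e\,\overline{f_-}+\bar e\,f_+=0.
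\end{equation}

(i) If $|f_+|\not\equiv|f_-|$, then \eqref{ee} forces the meromorphic function $e$ to vanish on an interval, and hence everywhere. So $g_\pm=hf_\pm$. The statement follows from Lemmas \ref{crit} and \ref{deg} and Theorem \ref{tUZ}.

(ii) Let $f$ be balanced. By \eqref{bal}, $\overline{f_-}/f_+=\bar f/f$ on $\R$, so \eqref{ee} says that $e\bar f$ is purely imaginary. Thus $W(f,g)=2ief^*$ is real. If $c=0$, the proof of Theorem \ref{main} now applies word for word.

In general, let $S_c=\{t:\rho+|c|\le|t|\le\sigma-|c|\}$, so that $S_c+c\subset S$ and $|S_c|=|S|-4|c|$. The convex hulls of $\Sp(f_\pm)$ are symmetric to each other about $c$, so $\Sp(f)\subset S_c+c$. The identity $g_+f_-^*=g_-^*f_+$ shows that $g$, if nonzero, is balanced too. Its spectrum has the same midpoint $c$, because $\tau_+(h)=\tau_-(h)$. Hence $\Sp(g)\subset S_c+c$ as well. By Lemma \ref{crit}, $f$ is extreme (exposed) in $PW^1_S$ if and only if $e^{-2\pi icz}f$ is extreme (exposed) in $PW^1_{S_c}$. This change preserves conditions \eqref{c1}--\eqref{c4} and both densities, and brings us to the case $c=0$.\qed

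\section{Very short gap: Proof of Theorem \ref{wild}}

After a dilation, $\rho=1-\ep$ and $\sigma=3+\ep$ with $0<\ep<1$. Put
$$A=\cosh2\pi,\qquad P(z)=A-\cos2\pi z,\qquad\varphi(z)=z^{-2}\sin^2\pi\ep z.$$
The zeros of $P$ are simple and form the set $\Lambda=\Z\pm i$, and $\Sp(\varphi)=[-\ep,\ep]$.

\subsection{A non-extreme function}

With $a=A-1/(2A)$, put
$$u=\Big(\cos2\pi z+\frac1{2A}\Big)P\varphi=\Big(a\cos2\pi z-\frac12\cos4\pi z\Big)\varphi,\qquad v_0=P\varphi\cos4\pi z,$$
and $f=u+iv_0$. Then $f\in PW^1_S$ and $\pm\sigma\in\Sp(f)$. The non-real zeros of $u$ are the points of $\Lambda$, so $\Lambda(f)=\Lambda$. On $\Lambda$ we have
$$-f_-=f_+=\tfrac14e^{2\pi iz}(2a-e^{2\pi iz})\varphi\ne0,$$
so \eqref{c2} holds. Also $\im(\bar f\tilde f)=aP\varphi^2\sin2\pi x$ on $\R$, so $f$ is not balanced.

The function $h=\sin(2\pi z)/P(z)$ is real and bounded on $\R$. The product $fh$ equals $\varphi$ times a trigonometric polynomial with frequencies $\pm1,\pm2,\pm3$. Hence $fh\in PW^1_S$, and $f/\|f\|_1$ is not extreme.

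\subsection{An extreme perturbation}

For numbers $0<\eta_n\le e^{-n^2}$, $n\in\Z$, put
$$s(z)=\sum_n\eta_n\Big(\frac{e^{4\pi}}{z-n-i}-\frac{e^{-4\pi}}{z-n+i}\Big),$$
$$V=\cos4\pi z+e^{4\pi iz}s+e^{-4\pi iz}s^*,\qquad v=P\varphi V.$$
The residues cancel, so $V$ is a real entire function. Since $\Sp(Ps)\subset[-1,1]$, we have $v\in PW^1_S$ and $v_+=P\varphi e^{4\pi iz}(\frac12+s)$. Since $s(iy)\to0$ as $|y|\to\infty$, we have $\tau_\pm(V)=2$ and $\tau_\pm(v)=\sigma$.

Take $\eta_n$ so small that $|s|\le1/8$ on $\R$. Then $|V-\cos4\pi z|\le\frac14e^{4\pi|\im z|}$. By Rouch\'e's theorem, $V$ has exactly one zero in each strip $j/4\le\re z\le(j+1)/4$, and by symmetry this zero is real. So the non-real zeros of $v$ are simple and form $\Lambda$, while its real zeros have density $4+2\ep<4+4\ep=|S|$.

Let $h$ be real and bounded on $\R$, with $vh\in PW^1_S$. We show that $h$ is constant. Its poles are simple and lie in $\Lambda$, and $\tau_\pm(h)\le0$. Hence $Q=Ph$ belongs to $\B$ and has spectrum in $[-1,1]$. We have $vh=Q\varphi V$, and $Q\varphi\cos4\pi z$ has spectrum in $S$. For $|t|<\rho$, the functions $Q\varphi e^{2\pi i(\pm2-t)z}$ belong to the Hardy spaces $H^1$ of the upper and the lower half-plane, respectively. Cauchy's formula gives
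$$0=\widehat{vh}(t)=2\pi i\big(e^{2\pi t}A_+(t)-e^{-2\pi t}A_-(t)\big),\qquad|t|<\rho,$$
where
$$A_\pm(t)=\sum_n\eta_n(Q\varphi)(n\pm i)e^{-2\pi int}.$$
The functions $A_\pm$ are entire and $1$-periodic. So $A_-=e^{4\pi t}A_+$ everywhere, and replacing $t$ by $t+1$ shows that $A_\pm\equiv0$. Thus $Q$ vanishes on $\Lambda$. Then $h$ is an entire function of zero type, bounded on $\R$, and so it is constant. By Lemma \ref{crit}, $v/\|v\|_1$ is extreme. This proves (ii).

Put $F=u+iv$. Then $\Lambda(F)=\Lambda$. If $h$ is real and $Fh\in PW^1_S$, then its imaginary part $vh$ belongs to $PW^1_S$. So $F/\|F\|_1$ is extreme. Finally, $F_+-f_+=iP\varphi e^{4\pi iz}s$ is at most $C\eta_n$ in modulus at $n\pm i$, and $F_-=-F_+$ on $\Lambda$. Choosing the numbers $\eta_n$ small enough proves (i).\qed

\end{document}
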